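\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ps}[2]{#1[\![#2]\!]}
\newcommand{\ls}[2]{#1(\!(#2)\!)}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\title{Explicit Lifts of Supersimple $D_4$-Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $k$ be an algebraically closed field of characteristic $2$, and let
$D_4$ be the dihedral group of order $8$. A theorem of Brewis says that every
supersimple action of $D_4$ on $\ps{k}{z}$ lifts to characteristic $0$. We give a
short, purely local proof. One pair of quadratic equations over $W(k)[\sqrt2]$
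covers all cases, and good reduction is proved by writing down a parameter of the
lifted disc.
\end{abstract}

\subsection*{Introduction}

Suppose that a finite group acts faithfully on $\ps{k}{z}$ by $k$-automorphisms,
where $k$ is algebraically closed of characteristic $p$. A \emph{lift to
characteristic $0$} is an action on $\ps{R}{Z}$ by $R$-automorphisms whose
reduction is the given action, where $R$ is a discrete valuation ring of
characteristic $0$ with residue field $k$. Deciding whether a lift exists is the
\emph{local lifting problem}. By the local-global principle, see Green--Matignon
\cite{GM}, it governs the same question for actions on smooth projective curves.

\medskip\noindent
For some groups every action lifts. Obus--Wewers \cite{OW} and Pop \cite{Pop}
proved this for cyclic groups, and Bouw--Wewers \cite{BW} for the dihedral group
of order $2p$ with $p$ odd. A recent preprint of Hayashi \cite{Hayashi} treats the
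dihedral groups of order $2p^n$ with $p$ odd. In characteristic $2$, Pagot
\cite{Pagot} settled the Klein four group.

\medskip\noindent
For $D_4$ in characteristic $2$, Brewis \cite{Brewis} introduced the
\emph{supersimple} actions and proved that all of them lift. Weaver \cite{Weaver}
then showed that every $D_4$-action lifts, by an induction which takes Brewis's
theorem as its base case. Brewis's proof is the only one we know of. It classifies
the supersimple extensions by Galois cohomology and divides them into two cases,
each lifted by means of a computer-checked identity. Good reduction of the Galois
closure is obtained from its stable model, a theorem of Sa\"{\i}di on
specialization of branch points, and a comparison of genera.

\medskip\noindent
The proof given here needs only Artin--Schreier theory and standard facts on
integral closures. It has no case distinction, and its main computation is the
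expansion of a square. It uses no projective curves or stable models, and it does
not appeal to a criterion for good reduction such as the comparison of generic and
special differents in \cite{GM}.

\subsection*{Overview}

In Section \ref{sec:galois} we put a supersimple extension into a normal form
(Proposition \ref{prop:form}). This is a variant of the forms in
\cite[\S1.5]{Brewis} and \cite[\S3]{Weaver}, chosen so that it is exactly the
reduction of our equations in characteristic $0$.

\medskip\noindent
In Section \ref{sec:reduction} we show that the compositum of two suitable double
covers of a disc is again a disc if the covers share a branch point (Theorem
\ref{thm:good}). The principle that shared branch points control the reduction of
a compositum is due to Green--Matignon \cite[\S I.5]{GM}. In our case there is a
direct argument: take on each cover a parameter vanishing over the shared point,
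and divide one by the other. After subtracting a constant, the quotient is a
parameter of the compositum.

\medskip\noindent
Section \ref{sec:lift} supplies the equations. The idea of making a discriminant
$G^2+4F$ equal to a linear factor times an invariant polynomial is Brewis's.
Our identity (\ref{eq:disc1}) is obtained from \cite[Lemma 3.4]{Brewis} by
dropping the correction term $Q'$ and replacing a monomial by an arbitrary
polynomial. The new observation is that, in view of the normal form, this one
family already reaches every supersimple extension.

\medskip\noindent
Section \ref{sec:proof} combines these steps to give Brewis's theorem
\cite[Theorem 4.1]{Brewis}, over a fixed ring.

\medskip\noindent
\textbf{\ref{thm:main} Theorem.} \textsl{Every supersimple $D_4$-action on
$\ps{k}{z}$ lifts to an action on $\ps{R}{Z}$, where $R=W(k)[\sqrt2]$.}

\subsection*{Notations}

From here on $k$ is algebraically closed of characteristic $2$, and $W(k)$ is its
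ring of Witt vectors. We put $R=W(k)[\sqrt2]$, a complete discrete valuation ring
with uniformizer $\pi=\sqrt2$. A bar denotes reduction modulo $\pi$. We write
\[
 D_4=\langle a,b\mid a^4=b^2=1,\ bab=a^{-1}\rangle .
\]
In either characteristic, once a parameter $v$ has been chosen, we set
\[
 q=v^{-1},\qquad x=q^2-q .
\]

\section{Galois theory in characteristic $2$}\label{sec:galois}

\subsection{Artin--Schreier classes}

We recall the facts that we need; see Serre \cite[X \S3 and IV \S2, Exercise
5]{Serre}. Put $\wp(h)=h^2+h$. The separable quadratic extensions of a field
$M=\ls{k}{t}$ correspond to the nonzero classes in $M/\wp(M)$, the class of $f$
giving the equation $\wp(y)=f$. The classes of the three quadratic subextensions
of a biquadratic extension add up to zero. We have $\ps{k}{t}\subset\wp(M)$, and
an even pole order can be lowered by adding some $\wp(\beta t^{-i})$ with
$\beta\in k$. So each nonzero class contains an element with a pole of odd order
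$m$. The different of the corresponding extension then has degree $m+1$. In
particular, this degree is $2$ precisely when the class contains $\alpha t^{-1}$
for some $\alpha\in k^\times$.

\subsection{A normal form for supersimple extensions}

Let $D_4$ act faithfully on $\ps{k}{z}$ by $k$-automorphisms, and put
\[
 L=\ls{k}{z},\qquad L_1=L^{\langle a^2,b\rangle},\qquad L_0=L^{D_4}.
\]
Each fixed field is a Laurent series field over $k$, over which $L$ is totally
ramified.

\begin{defn}[Brewis]
The action is \emph{supersimple} if the differents of $L_1/L_0$ and of
$L^{\langle a^2\rangle}/L_1$ both have degree $2$.
\end{defn}

\begin{prop}\label{prop:form}
Suppose that the action is supersimple. Then $L_1$ has a parameter $v$ such that
$L_0=\ls{k}{x^{-1}}$, and there are $\eta\in k\setminus\mathbb{F}_2$ and
$r\in k[x]$ such that $L=L_1(y,s)$ with
\begin{equation}\label{eq:form}
 y^2+y=q\,(\eta^2x+\eta^2r^2+\eta r),\qquad s^2+s=(\eta^2+\eta)\,q .
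\end{equation}
\end{prop}

\begin{proof}
By the condition on $L_1/L_0$ we have $L_1=L_0(q)$, where $x=q^2-q$ lies in $L_0$
and has a simple pole there. Then $v=q^{-1}$ is a parameter of $L_1$, and
$a(q)=q+1$.

In $L_1$ the elements $q,qx,qx^2,\dots$ have poles of orders $1,3,5,\dots$. By
induction on the pole order, every class of $L_1/\wp(L_1)$ therefore contains an
element $qg$ with $g\in k[x]$. Choose $g$ so that $qg$ defines
$L^{\langle b\rangle}$. The conjugate field
$a(L^{\langle b\rangle})=L^{\langle a^2b\rangle}$ is defined by $(q+1)g$. Hence
the third quadratic subextension $L^{\langle a^2\rangle}$ of $L/L_1$ is defined by
$g$.

By hypothesis $L^{\langle a^2\rangle}$ is also defined by $\alpha q$ for some
$\alpha\in k^\times$. Write $\alpha=\eta^2+\eta$; then $\eta\notin\mathbb{F}_2$.
Since $\alpha q=\eta^2x+\wp(\eta q)$, we get
\[
 g=\eta^2x+\wp(h)\qquad\text{for some } h\in L_1 .
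\]
As $\wp(h)$ is fixed by $a$, we have $a(h)-h\in\mathbb{F}_2$. Replacing $(\eta,h)$
by $(\eta+1,h+q)$ changes neither $\alpha$ nor $g$, so we may assume that
$a(h)=h$, that is, $h\in L_0$. The map $\wp$ preserves both summands of
$L_0=k[x]\oplus x^{-1}\ps{k}{x^{-1}}$, and $\wp(h)\in k[x]$. So we may take
$h\in k[x]$. Put $r=h/\eta$. The equations (\ref{eq:form}) now define
$L^{\langle b\rangle}$ and $L^{\langle a^2\rangle}$, whose compositum is $L$.
\end{proof}

\section{Good reduction of biquadratic extensions}\label{sec:reduction}

This section gives a condition under which a lift of two Artin--Schreier equations
defines a power series ring. Let $L=\ls{k}{z}$ be an extension of degree $4$ of
$L_1=\ls{k}{v}$, generated by elements $y$ and $s$ with
\[
 y^2+y=f,\qquad s^2+s=\alpha q ,
\]
where $f\in k[q]$ has degree $2n+1$ and $\alpha\in k^\times$. Choose
$F,G\in R[q]$ and $u,\delta,\lambda\in R$ such that
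\begin{equation}\label{eq:data}
 \deg F\le 2n+1,\quad \deg G\le n,\qquad
 \overline F=f,\quad \overline G=1,\quad
 \bar u=1,\quad \bar\delta=\alpha,\quad \bar\lambda=0 .
\end{equation}
Put $A=\ps{R}{v}$ and $e=v+\lambda$. The localization $\cO_1=A_{(\pi)}$ is a
discrete valuation ring with residue field $L_1$, in which $v$ and $e$ are units.
Let $\cO$ be the free $\cO_1$-algebra of rank $4$ with generators $Y,S$ and
relations
\begin{equation}\label{eq:lift}
 Y^2+GY=F,\qquad S^2+uS+\delta/e=0 .
\end{equation}
Sending $Y,S$ to $y,s$ identifies $\cO/\pi\cO$ with the field $L$. So $\cO$ is a
discrete valuation ring with uniformizer $\pi$. Let $E_1\subset E$ be the fraction
fields of $\cO_1\subset\cO$. Then $[E:E_1]=4$, and $\cO$ is the integral closure
of $\cO_1$ in $E$. Finally, let $B\subset\cO$ be the integral closure of $A$ in
$E$. It is finite over $A$, because $A$ is normal and noetherian and $E/E_1$ is
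separable.

\begin{lemma}\label{lem:param}
If some element of $B$ reduces to a uniformizer of $L$, then $B=\ps{R}{Z}$ for an
element $Z$ with $\overline Z=z$.
\end{lemma}

\begin{proof}
Let $\beta\in B\cap\pi\cO$. The minimal polynomial of $\beta/\pi$ over $E_1$ has
coefficients in $A[1/\pi]\cap\cO_1=A$, so $\beta\in\pi B$. Thus $B/\pi B$ embeds
in $L$. It is integral over $\ps{k}{v}$ and hence lies in $\ps{k}{z}$. Any
uniformizer generates $\ps{k}{z}$ as a $\ps{k}{v}$-algebra, so
$B/\pi B=\ps{k}{z}$.

Choose $Z\in B$ reducing to $z$. Being a domain finite over $A$, the ring $B$ is
complete and local, so we obtain a homomorphism $\ps{R}{Z}\to B$. It is bijective
modulo $\pi$, and both rings are $\pi$-adically complete and without
$\pi$-torsion. Hence it is bijective.
\end{proof}

\begin{thm}\label{thm:good}
If $1+\lambda q$ divides $G^2+4F$ in $R[q]$, then $B=\ps{R}{Z}$ for an element $Z$
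with $\overline Z=z$.
\end{thm}

\begin{proof}
Write $G^2+4F=(1+\lambda q)H$, so that $\deg H\le 2n+1$. The element
$\xi=v^{n+1}Y$ is a root of
\[
 \varphi(X)=X^2+v^{n+1}G\,X-v^{2n+2}F .
\]
The two lower coefficients of $\varphi$ lie in $vA$; in particular $\xi\in B$. The
discriminant of $\varphi$ is $e\,v^{2n+1}H\in eA$. So over $A/eA=R$ the polynomial
$\varphi$ has a double root $\rho\in R$. Reducing modulo $(\pi,e)=(\pi,v)$ shows
that $\bar\rho=0$. From $\varphi(X)\equiv(X-\rho)^2 \pmod e$ we get
\[
 (\xi-\rho)^2\in eB .
\]
Next, $eS$ is a root of $X^2+ueX+\delta e$ and so lies in $B$. Therefore
\[
 eS^2=-u\,eS-\delta\in B .
\]
Put $\theta=(\xi-\rho)S$. The last two displays give $\theta^2\in B$, and hence
$\theta\in B$.

Now consider $\bar\theta=v^{n+1}ys\in\ps{k}{z}$. We have $\ord_z v=4$, and the
equation for $y$ gives $\ord_z y=-2(2n+1)$. Let $\tau\in\Gal(L/L_1)$ be the
involution that fixes $y$ and sends $s$ to $s+1$. Then
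\[
 \ord_z(\tau\bar\theta-\bar\theta)=\ord_z(v^{n+1}y)=2 .
\]
On the other hand $\tau(z)\equiv z\pmod{z^2}$, because $\tau^2=1$ and $k$ has
characteristic $2$. So $\tau$ fixes every element of $k+z^2\ps{k}{z}$ modulo
$z^3$, and $\bar\theta$ cannot be such an element. This means that
$\bar\theta-\bar\theta(0)$ is a uniformizer of $L$. We subtract from $\theta$ a
constant in $R$ lifting $\bar\theta(0)$ and apply Lemma \ref{lem:param}.
\end{proof}

\section{Lifting the normal form}\label{sec:lift}

We now choose the data (\ref{eq:data}) for the equations (\ref{eq:form}). Their
right-hand sides are $f=q(\eta^2x+\eta^2r^2+\eta r)$ and $\alpha q$ with
$\alpha=\eta^2+\eta$. The degree of $f$ in $q$ is $2n+1$, where
$n=\max(1,2\deg_x r)$.

Take $\gamma\in R$ with $\bar\gamma^2=\eta$, and a lift $P\in R[x]$ of $r$ of the
same degree ($P=0$ if $r=0$). Put
\[
 c=\sqrt2\,\gamma,\qquad \mu=\gamma^2+c .
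\]
Then $\bar c=0$, $\bar\mu=\eta$ and $2\mu=c^2+2c$. We define
\begin{equation}\label{eq:choice}
\begin{gathered}
 G=1+cP+cq,\qquad F=q\,\bigl(\mu cP+\gamma^2(\mu x+\mu P^2-P)\bigr),\\
 u=1+c,\qquad \delta=\mu^2+\mu,\qquad \lambda=2\mu .
\end{gathered}
\end{equation}
The conditions (\ref{eq:data}) can be read off from these formulas. The next lemma
factors the discriminants of the two equations (\ref{eq:lift}).

\begin{lemma}\label{lem:disc}
Let $H=(1+cP)^2+c^2x\in R[x]$. Then
\begin{align}
 \Delta_1&:=G^2+4F=(1+\lambda q)\,H, \label{eq:disc1}\\
 \Delta_2&:=u^2-\frac{4\delta}{e}=\frac{1+\lambda(1-q)}{1+\lambda q}.
 \label{eq:disc2}
\end{align}
\end{lemma}

\begin{proof}
Since $q^2=x+q$, we have
\[
 G^2=(1+cP)^2+2c(1+cP)q+c^2(x+q)=H+(\lambda+2c^2P)\,q .
\]
Using $\lambda=2\mu$, $c^2=2\gamma^2$ and $H-1=2cP+2\gamma^2(x+P^2)$, we find
\[
 (1+\lambda q)H-G^2=q\,\bigl(\lambda(H-1)-2c^2P\bigr)=4F .
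\]
For the second identity, note that $u^2=1+\lambda$, $4\delta=\lambda^2+2\lambda$
and $1/e=q/(1+\lambda q)$. Hence
\[
 (1+\lambda q)\Delta_2=(1+\lambda)(1+\lambda q)-(\lambda^2+2\lambda)q
 =1+\lambda-\lambda q . \qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to put the group action on the ring that we have constructed.

\begin{thm}\label{thm:main}
Every supersimple $D_4$-action on $\ps{k}{z}$ lifts to an action on $\ps{R}{Z}$,
where $R=W(k)[\sqrt2]$.
\end{thm}

\begin{proof}
Write $L=\ls{k}{z}$ as in Proposition \ref{prop:form}, and form $\cO$, $E$ and $B$
as in Section \ref{sec:reduction} from the data (\ref{eq:choice}). By
(\ref{eq:disc1}) and Theorem \ref{thm:good}, we have $B=\ps{R}{Z}$ with
$\overline Z=z$.

Let $\sigma$ be the $R$-automorphism of $A=\ps{R}{v}$ given by
$v\mapsto v/(v-1)$. It is an involution which sends $q$ to $1-q$. So it fixes $x$
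and $H$, and it reduces to the generator of $\Gal(L_1/L_0)$. Lemma \ref{lem:disc}
shows that
\[
 \sigma(\Delta_1)=\Delta_1\Delta_2,\qquad \sigma(\Delta_2)=\Delta_2^{-1}.
\]
Therefore $\sigma$ extends to the biquadratic extension
$E=E_1(\sqrt{\Delta_1},\sqrt{\Delta_2})$ of $E_1$. The automorphisms of $E$ that
restrict to $1$ or $\sigma$ on $E_1$ thus form a group $\Gamma$ of order $8$. This
group fixes $R$ pointwise and preserves $A$ and $\cO_1$, hence also their integral
closures $B$ and $\cO$. Its action on $\cO/\pi\cO=L$ gives a homomorphism
\[
 \Gamma\longrightarrow\Gal(L/L_0)=D_4 .
\]

An element of the kernel is trivial on $E_1$, because $\sigma$ has nontrivial
reduction. It then permutes the two roots of each equation in (\ref{eq:lift}).
These roots have distinct reductions, so the element fixes $Y$ and $S$ and is the
identity. The homomorphism is thus injective, and so bijective. Its inverse is an
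action of $D_4$ on $B=\ps{R}{Z}$ by $R$-automorphisms whose reduction is the given
action on $\ps{k}{z}$.
\end{proof}

\end{document}
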